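\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sE}{\mathscr E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}
\newcommand{\tp}{{}^t}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of an unramified twisted GGP theorem]
{A short proof of the twisted Gan--Gross--Prasad conjecture
for unramified quadratic extensions}
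\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11F67, 11F70; Secondary 22E55}

\begin{document}

\begin{abstract}
We give a short proof, under the original hypotheses, of Wang's theorem that
the twisted Gan--Gross--Prasad period of a cuspidal representation $\pi$ of
$\GL_n(\A_E)$ is nonzero exactly when
$L(\frac12,\pi\times{}^\sigma\pi^\vee\otimes\mu^{-1})\ne0$.
We show that it is enough to compare the two relative trace formulas on
elliptic elements, where one polynomial for each class supplies the orbit
representatives on both sides.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The conjectures of Gan, Gross and Prasad \cite{GGP12} describe the
nonvanishing of periods on classical groups in terms of central $L$-values.
For unitary groups the main tool has been the relative trace formula. It was
developed by Jacquet--Rallis \cite{JR} and Zhang \cite{Zha} for Hermitian
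spaces, and by Liu \cite{Liu}, Xue \cite{Xue} and Boisseau--Lu--Xue
\cite{BLX} for skew-Hermitian spaces.

The twisted conjecture of \cite{GGP23} concerns, in its simplest form, the
pair $\U(V)\subset\GL(V)$. Wang \cite{Wan} proved it under local hypotheses,
and Lu, Wang and Zhang \cite{LWZ} carried the method over to the version
involving a second quadratic extension. The purpose of this paper is to give a
simpler proof of the main theorem of \cite{Wan}. We do not discuss the
conditional Ichino--Ikeda formula which is also obtained there.

\subsection{Main result}
Let $E/F$ be a quadratic extension of number fields, with conjugation
$\sigma\colon x\mapsto\bar x$ and quadratic character $\eta$, and put
$\A=\A_F$. The data are a nontrivial character $\psi$ of $\A/F$, a Hecke
character $\mu$ of $E$ extending $\eta$, and an element $j\in E^\times$ with
$\bar j=-j$. Let $V$ be the split skew-Hermitian space of dimension $n$. As in
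\cite{Wan}, this means that its Gram matrix is $j$ times the antidiagonal
matrix of ones.

Write $\omega$ for the Weil representation of $\U(V)(\A)$ attached to $\psi$
and $\mu$, and $\Theta(h,\phi)$ for the theta series of $\phi\in\omega$. For
a cuspidal automorphic representation $\pi$ of $\GL_n(\A_E)$, the twisted
period is
\[
 \cP(\varphi,\phi)=\int_{\U(V)(F)\backslash\U(V)(\A)}
 \varphi(h)\ol{\Theta(h,\phi)}\,dh,\qquad \varphi\in\pi,\ \phi\in\omega .
\]

\begin{theorem}[Wang]\label{thm:main}
Suppose that the following hold.
\begin{enumerate}
\item No place of $F$ ramifies in $E$.
\item At each inert place $v$, the representation $\pi_v$ is unramified.
\item At each inert place $v$, the character $\mu_v$ is unramified, the
conductor of $\psi_v$ is $\cO_{F_v}$, and $j$ is a unit.
\item The archimedean and dyadic places of $F$ split in $E$.
\item $\pi$ is supercuspidal at two finite split places $v_1\neq v_2$ of $F$.
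\end{enumerate}
Then $\cP\ne0$ if and only if
$L(\frac12,\pi\times{}^\sigma\pi^\vee\otimes\mu^{-1})\neq0$.
\end{theorem}

Here $L$ is the completed Rankin--Selberg $L$-function.

\subsection{Outline of proof of Theorem \ref{thm:main}}
We compare a distribution $J$, which detects $\cP$, with a distribution $I$,
which detects the $L$-value. Both come from \cite{Wan}, and their treatment by
partial Fourier transforms goes back to \cite{Liu,Xue}. We also keep the
following idea of \cite{Wan}, which rests on \cite[Lemma 8.8]{Kot}: if an orbit
representative is an integral polynomial in its own norm, then the unramified
orbital integrals become those of Jacquet and Rallis. As in \cite{Wan}, the
Jacquet--Rallis fundamental lemma is quoted.

The proof in \cite{Wan} deals with all regular semisimple orbits. It
constructs compatible systems of representatives on the two sides, adapts the
support theorem \cite[Theorem 7.1.1]{Xue} to them, follows them under the
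action of the center, and compares local distributions. We replace these steps
with two observations.

First, \emph{elliptic elements suffice}. A finite sum of relative characters at
$v_2$ reproduces the ordinary character of a supercuspidal representation, and
this character is not zero on the elliptic set (Proposition
\ref{prop:elliptic}). So we may assume that every characteristic polynomial $p$
which occurs is irreducible. Elliptic support is a familiar device in relative
trace formulas, see \cite{FMW,XZ}. The point here is that it follows from
Parseval's identity.

Second, \emph{one polynomial $q$ with $q\bar q\equiv X \pmod p$ gives all the
representatives belonging to $p$}, on both sides. A short density argument
produces such a $q$ which is integral at all inert places and small at one
place of $E$ above $v_2$ (Proposition \ref{prop:rep}). Smallness makes the
degenerate terms vanish (Lemma \ref{lem:degenerate}). The remaining terms are
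indexed by nonzero vectors, and they match without a transfer factor.

One also needs to know that a nonzero period remains nonzero on data which are
spherical at every inert place. This is used in \cite[\S7.1]{Wan} without a
separate proof. We prove it in Proposition \ref{prop:test}, by a minimality
argument modeled on uniqueness proofs for Whittaker--Shintani functions
\cite{KMS,Boi}. No result of \cite{Wan} or \cite{LWZ} is used below, and $\pi$
is not assumed to be tempered.

\subsection{Notation and measures}
Hypotheses (1)--(5) are in force from now on. We write $R_n$ for row vectors
and $R^n$ for column vectors over a ring $R$, and we put $g^*=\tp\bar g$ and
$\cO_v=\cO_{F_v}$. The archimedean places are treated together as one split
place $\infty$.

By the theorems of Hasse and Landherr, and by (1) and (4), an invertible
Hermitian matrix $\Delta$ over $E$ satisfies
\begin{equation}\label{eq:hasse}
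 \Delta=PP^*\text{ for some }P\in\GL_n(E)\iff
 \operatorname{ord}_v\det\Delta\text{ is even for all inert }v .
\end{equation}
So we may take the Gram matrix of $V$ to be $j\cdot1_n$. Put
\[
 G=\Res_{E/F}\GL_n,\qquad H=\U(V)=\{h\in G: h^*h=1\},
\]
and $[G]=G(F)\backslash G(\A)$, $[H]=H(F)\backslash H(\A)$. Let
$Z=\mathbb R_{>0}$ be the group of positive scalars in $G(F_\infty)$. A twist
by a power of $|\det|$ affects neither side of Theorem \ref{thm:main}, so we
assume that $\pi$ is trivial on $Z$. In particular it is unitary.

At a split place we identify $G(F_v)$ with $\GL_n(F_v)^2$, and
$H(F_v)=\{(g,\tp g^{-1})\}$ with $\GL_n(F_v)$. We give $G(F_v)$ the square of
the measure on $H(F_v)$. At finite places the groups of integral points have
volume one. Adelic groups carry product measures, and vector groups carry
self-dual measures.

\subsubsection{The Weil representation}
The symplectic space underlying $\omega$ is $V^\vee=E_n$, on which $H$ acts
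from the right. After rescaling $j$ by an element of $F^\times$ which is a unit
at the inert places, its form is $\Tr_{E/F}(jzz'^*)$. Let $\rho(z)$ be the
unitary operators of the Heisenberg representation, so that
$\omega(h)^{-1}\rho(z)\omega(h)=\rho(zh)$. Poisson summation in a Schr\"odinger
model gives
\begin{equation}\label{eq:theta}
 \Theta(h_1,\phi_1)\ol{\Theta(h_2,\phi_2)}
 =\sum_{z\in E_n}\langle\rho(z)\omega(h_1)\phi_1,\omega(h_2)\phi_2\rangle .
\end{equation}
Each term is a product of local matrix coefficients, which may be computed in
any unitary model. We use the following standard descriptions.

At a split place write $j=(j_0,-j_0)$ and $\mu_v=(\chi,\chi^{-1})$. Then
$\omega_v$ acts on the Schwartz space $\cS(F_{v,n})$, and
\begin{gather}
 (\omega(g)\phi)(u)=\chi(\det g)|\det g|^{1/2}\phi(ug),\label{eq:weil}\\
 \langle\rho(z_1,z_2)\phi_1,\phi_2\rangle=\int_{F_{v,n}}
 \phi_1(u+\tfrac12z_1)\,\ol{\phi_2(u-\tfrac12z_1)}\,\psi(j_0u\,\tp z_2)\,du.
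 \label{eq:heis}
\end{gather}
At an inert place, by (3) and (4), there is an $H(\cO_v)$-fixed unit vector
$\phi^0\in\omega_v$ such that $z\mapsto\langle\rho(z)\phi^0,\phi^0\rangle$ is
the characteristic function of $\cO_{E_v,n}$.

\section{Relative trace formula on the general linear group}

\subsection{Test functions and representatives}
Call an element of $\GL_n(F_{v_2})$ \emph{elliptic} if its characteristic
polynomial is irreducible. Test functions on $G(\A)/Z$ are taken to be finite,
on both sides, under the standard maximal compact subgroup $K_\infty$ of
$G(F_\infty)$. For such a function we put
$K_f(x,y)=\sum_{\gamma\in G(F)}f(x^{-1}\gamma y)$.

\begin{definition}
Let $f\in C_c^\infty(G(\A)/Z)$ and $\phi_1,\phi_2\in\omega$ be factorizable.
The triple $(f,\phi_1,\phi_2)$ is \emph{good} if:
\begin{enumerate}
\item[(a)] at each inert $v$ we have $f_v=\one_{G(\cO_v)}$ and
$\phi_{1,v}=\phi_{2,v}=\phi^0$;
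\item[(b)] $f_{v_1}$ is a cusp form, that is, $\int_Nf_{v_1}(xuy)\,du=0$ for
all $x,y$ and all unipotent radicals $N\neq1$ of parabolic subgroups;
\item[(c)] $a\,\tp b$ is elliptic for all $(a,b)\in\supp f_{v_2}$, and
$\phi_{1,v_2}(0)=0=\int\phi_{2,v_2}$.
\end{enumerate}
Its \emph{transfer} is the pair $(f',\Phi)$, with $\Phi\in\cS(\A_{E,n})$, given
by $f'_v=f_v$ and $\Phi_v=\one_{\cO_{E_v,n}}$ at inert places, and by
\[
 f'_v(a,b)=f_v(a,\tp b),\qquad \Phi_v=\phi_{1,v}\otimes\ol{\phi_{2,v}}
\]
at split places.
\end{definition}

We fix a good triple until the end of Section \ref{sec:comparison}. Let $\sE$
be the set of monic $p\in F[X]$ of degree $n$ which are irreducible over
$F_{v_2}$ and which, at every inert place, have integral coefficients and unit
constant term. Since $E$ embeds in $F_{v_2}$, these polynomials are irreducible
over $E$. At a split place, a polynomial $q\in E[X]$ has two components
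$q_1,q_2\in F_v[X]$.

\begin{definition}
A \emph{representative} for $p\in\sE$ is a polynomial $q\in E[X]$ of degree
less than $n$ such that $q\bar q\equiv X\pmod p$, the coefficients of $q$ are
integral at every inert place, and at $v=v_2$
\begin{equation}\label{eq:small}
 \phi_{1,v}\bigl(w+ua^{-1}q_1(ab)\bigr)=\phi_{1,v}(w)
\end{equation}
for all $w\in F_{v,n}$, $u\in\supp\phi_{2,v}$ and $(a,b)\in\supp f'_v$.
\end{definition}

The supports are compact and $\phi_{1,v}$ is uniformly locally constant. So
\eqref{eq:small} holds as soon as the coefficients of $q_1$ are small enough.
Representatives exist by Proposition \ref{prop:rep} below, and we fix one for
each $p$.

\begin{lemma}\label{lem:degenerate}
Let $v=v_2$, and let $C\in\Mat_n(F_v)$ have characteristic polynomial $p$. If
$f'_v(g_1^{-1}q_1(C)g_2,\,g_2^{-1}q_2(C)g_1)\ne0$, then
\[
 \langle\rho(z_1,z_2)\omega(g_1)\phi_{1,v},\omega(g_2)\phi_{2,v}\rangle=0
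 \quad\text{whenever $z_1=0$ or $z_2=0$.}
\]
\end{lemma}

\begin{proof}
Let $(a,b)$ be the argument of $f_v'$. Then $ab=g_1^{-1}Cg_1$, so
$a^{-1}q_1(ab)=g_2^{-1}g_1$. Hence
\[
 (u+\tfrac12z_1)g_1=z_1g_1+(u-\tfrac12z_1)g_2\cdot a^{-1}q_1(ab).
\]
By \eqref{eq:weil}, \eqref{eq:heis} and \eqref{eq:small}, the matrix
coefficient is a multiple of
\[
 \phi_{1,v}(z_1g_1)\int\ol{\phi_{2,v}((u-\tfrac12z_1)g_2)}\,
 \psi(j_0u\,\tp z_2)\,du .
\]
By (c), the first factor vanishes if $z_1=0$, and the second if $z_2=0$.
\end{proof}

\subsection{Global distribution on the general linear group}
For $g\in G(\A)$, $x\in\A_n$ and $y\in\A^n$, put
\begin{gather*}
 (R(g)\Phi)(z)=\mu(\det g)|\det g|_E^{1/2}\Phi(zg),\qquad
 \Theta'(g,\Phi)=\sum_{z\in E_n}(R(g)\Phi)(z),\\
 \Phi^\dagger(x,y)=\int_{\A_n}\Phi(u+\tfrac12jx)\psi(uy)\,du .
\end{gather*}
The same formulas define $R$ and $\dagger$ locally. A change of variables gives
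\begin{equation}\label{eq:equiv}
 (R(t)\Phi)^\dagger(x,y)=\eta(\det t)\Phi^\dagger(xt,t^{-1}y),
 \qquad t\in\GL_n(\A).
\end{equation}
At a split place we have
$R(g_1,g_2)\Phi_v=\omega(g_1)\phi_{1,v}\otimes\ol{\omega(g_2)\phi_{2,v}}$, so
\eqref{eq:heis} gives
\begin{equation}\label{eq:splitGL}
 (R(g_1,g_2)\Phi_v)^\dagger(x,y)=
 \langle\rho(j_0x,j_0^{-1}\,\tp y)\omega(g_1)\phi_{1,v},
 \omega(g_2)\phi_{2,v}\rangle .
\end{equation}
Define
\[
 I(f',\Phi)=\int_{[G]}K_{f'}(g,\bar g)\ol{\Theta'(g,\Phi)}\,dg .
\]
Let $x_0=(1,0,\dots,0)$. For $p\in\sE$ let $A\in\GL_n(F)$ be its companion
matrix, normalized so that $x_0,x_0A,\dots,x_0A^{n-1}$ is the standard basis.
For $y\in F^n\smallsetminus\{0\}$ put
\[
 \Orb'_v(p,y)=\int_{G(F_v)}f'_v(g^{-1}q(A)\bar g)\,
 \ol{(R(g)\Phi_v)^\dagger(x_0,y)}\,dg .
\]

\begin{proposition}\label{prop:geoGL}
We have
\[
 I(f',\Phi)=\sum_{p\in\sE}\ \sum_{y\ne0}\ \prod_v\Orb'_v(p,y).
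\]
The right side stays finite when the integrands are replaced by their absolute
values.
\end{proposition}

\begin{proof}
Suppose that $k=g^{-1}\gamma\bar g$ lies in $\supp f'$, with $\gamma\in G(F)$.
The matrices $\gamma\bar\gamma$, $\bar\gamma\gamma$ and $k\bar k$ have the same
characteristic polynomial $p$. So $p\in F[X]$, and $p\in\sE$ by (a) and (c).
Since $|\det k|=1$, the element $k$ lies in a fixed compact set, and only
finitely many $p$ occur.

Fix $p$, and let $F'=F[A]$, which is a field. The $\gamma$ belonging to $p$
form one class under $\gamma\mapsto g^{-1}\gamma\bar g$. Indeed, we can arrange
that $\gamma\bar\gamma=A$. Then also $\bar\gamma\gamma=A$, so $\gamma$ commutes
with $A$ and lies in the field $E[A]$. By Hilbert 90,
$\gamma=a^{-1}q(A)\bar a$ for some $a\in E[A]^\times$. The stabilizer of $q(A)$
centralizes $A$, so it consists of the $a\in E[A]^\times$ with $\bar a=a$, and
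equals $F'^\times$. The contribution of $p$ is therefore
\[
 \int_{F'^\times\backslash G(\A)}f'(g^{-1}q(A)\bar g)
 \sum_{x\in F_n,\ y\in F^n}\ol{(R(g)\Phi)^\dagger(x,y)}\,dg,
\]
where we have applied Poisson summation to $\Theta'$. The terms with $x=0$ or
$y=0$ vanish by \eqref{eq:splitGL} and Lemma \ref{lem:degenerate}. The group
$F'^\times$ is simply transitive on the nonzero $x$. Unfolding with
\eqref{eq:equiv} gives the formula.

It remains to check convergence. The class of $q(A)$ is Zariski closed, so the
integrand is supported on $\A_{F'}^\times\Omega$ for a compact set $\Omega$. By
\eqref{eq:equiv} it is enough to bound
\[
 \int_{F'^\times\backslash\A_{F'}^\times}\ \sum_{x\ne0,\ y\ne0}
 \Psi(xt,t^{-1}y)\,dt
\]
for a Schwartz function $\Psi\ge0$. As $|t|\to\infty$, the sum over $x$ decays
rapidly and the sum over $y$ grows polynomially. As $|t|\to0$ the roles are
exchanged. So the integral is finite.
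\end{proof}

\section{Relative trace formula on the unitary group}

Define
\[
 J(f,\phi_1,\phi_2)=\iint_{[H]^2}K_f(h_1,h_2)
 \ol{\Theta(h_1,\phi_1)}\Theta(h_2,\phi_2)\,dh_1\,dh_2 .
\]
For $p\in\sE$, let $Y_p$ be the set of pairs $(B,z)$ in which
$B=B^*\in\Mat_n(E)$ has characteristic polynomial $p$ and $z\in E_n$ is
nonzero. The group $H(F)$ acts on $Y_p$ by $(B,z)\mapsto(h^{-1}Bh,zh)$. The
action is free, because $z$ is a cyclic vector for $B$. Put
\[
 \Orb_v(B,z)=\iint_{H(F_v)^2}f_v(h_1^{-1}q(B)h_2)\,
 \ol{\langle\rho(z)\omega(h_1)\phi_{1,v},\omega(h_2)\phi_{2,v}\rangle}
 \,dh_1\,dh_2 .
\]
Replacing $(h_1,h_2)$ by $(hh_1,hh_2)$ in the integrand has the same effect as
acting on $(B,z)$ by $h$. At a split place, write $B=(C,\tp C)$ and
$h_i=(g_i,\tp g_i^{-1})$. Then
\begin{equation}\label{eq:splitU}
 f_v(h_1^{-1}q(B)h_2)=f'_v(g_1^{-1}q_1(C)g_2,\ g_2^{-1}q_2(C)g_1).
\end{equation}

\begin{proposition}\label{prop:geoU}
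We have
\[
 J(f,\phi_1,\phi_2)=\sum_{p\in\sE}\ \sum_{(B,z)\in Y_p/H(F)}\
 \prod_v\Orb_v(B,z),
\]
provided that the right side stays finite when the integrands are replaced by
their absolute values.
\end{proposition}

The proviso is verified in Proposition \ref{prop:geo}.

\begin{proof}
If $k=h_1^{-1}\zeta h_2$ lies in $\supp f$, with $\zeta\in G(F)$, then
$B=\zeta^*\zeta$ is conjugate to $k^*k$. By (a) and (c), its characteristic
polynomial $p$ lies in $\sE$. For every Hermitian $B$ with characteristic
polynomial $p$ we have $q(B)^*q(B)=\bar q(B)q(B)=B$. So the solutions of
$\zeta^*\zeta=B$ are exactly the elements $hq(B)$ with $h\in H(F)$.

The sum over $h$ unfolds the integral over $h_1$. By \eqref{eq:theta}, the
contribution of $p$ becomes
\[
 \int_{[H]}\int_{H(\A)}\sum_{B,\,z}f(h_1^{-1}q(B)h_2)\,
 \ol{\langle\rho(z)\omega(h_1)\phi_1,\omega(h_2)\phi_2\rangle}\,dh_1\,dh_2 .
\]
The terms with $z=0$ vanish by \eqref{eq:splitU} and Lemma
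\ref{lem:degenerate}. The free action of $H(F)$ on $Y_p$ now unfolds the
integral over $h_2$.
\end{proof}

\section{Fundamental lemma and smooth transfer}

In this section $p\in\sE$ is fixed.

\subsection{Matching of orbits}
For $y\in F^n\smallsetminus\{0\}$ let
$\Delta(y)=(x_0A^{i+k}y)_{0\le i,k<n}$. This matrix is invertible, since $x_0$
and $y$ are cyclic vectors for $A$. We say that $(B,z)\in Y_p$ \emph{matches}
$y$ if $y$ is the column $(zB^iz^*)_{0\le i<n}$. By the Cayley--Hamilton
theorem, we then have $zB^iz^*=x_0A^iy$ for all $i\geq0$.

\begin{lemma}\label{lem:match}
Matching is a bijection from $Y_p/H(F)$ to the set of $y\neq0$ such that
$\det\Delta(y)$ has even valuation at every inert place. If $(B,z)$ matches
$y$, there is $P\in\GL_n(E)$ with
\begin{equation}\label{eq:P}
 B=P^{-1}AP,\qquad z=x_0P,\qquad z^*=P^{-1}y .
\end{equation}
\end{lemma}

\begin{proof}
Given $(B,z)$, let $P$ be the invertible matrix with rows
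$z,zB,\dots,zB^{n-1}$. The column $y=Pz^*$ is nonzero and has entries in $F$.
Moreover \eqref{eq:P} holds and $PP^*=\Delta(y)$. Conversely, let $P$ be any
solution of $PP^*=\Delta(y)$. Then $P^{-1}AP$ is Hermitian, because
$A\Delta(y)$ is symmetric, and $(P^{-1}AP,x_0P)$ matches $y$. The solutions
$P$, if there are any, form one right $H(F)$-orbit. Now apply
\eqref{eq:hasse}.
\end{proof}

\subsection{Smooth transfer at split places}

\begin{proposition}\label{prop:split}
If $v$ is split and $(B,z)$ matches $y$, then $\Orb_v(B,z)$ and $\Orb'_v(p,y)$
have the same integrand after a translation.
\end{proposition}

\begin{proof}
Let $P_1$ be the first component of $P$ at $v$. By \eqref{eq:P}, the element
$j_0P_1^{-1}$ of $\GL_n(F_v)=H(F_v)$ carries $(B,z)$ to
$\bigl((A,\tp A),(j_0x_0,j_0^{-1}\,\tp y)\bigr)$. For this pair the integrands
agree, by \eqref{eq:splitGL} and \eqref{eq:splitU}.
\end{proof}

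\subsection{Fundamental lemma}
Let $v$ be inert. Write $\one[\cdots]$ for the function which is $1$ when all
the listed matrices are integral and $0$ otherwise, and put
\begin{align*}
 N'(y)&=\int_{\GL_n(F_v)}\one[g^{-1}Ag,\ x_0g,\ g^{-1}y]\,\eta_v(\det g)\,dg,\\
 N(B,z)&=\int_{H(F_v)}\one[h^{-1}Bh,\ zh]\,dh .
\end{align*}

\begin{theorem}[Jacquet--Rallis fundamental lemma, {\cite[Theorem 1]{BP}}]
\label{thm:JR}
If $(B,z)$ matches $y$, then $N'(y)=N(B,z)$. If $\det\Delta(y)$ has odd
valuation at $v$, then $N'(y)=0$.
\end{theorem}

This is the theorem of \cite{BP}, proved earlier in \cite{Yun} for large
residue characteristic, applied to the matrices
$\left(\begin{smallmatrix}A&y\\x_0&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}B&z^*\\z&0\end{smallmatrix}\right)$. They are
relatively regular semisimple because $\Delta(y)$ is invertible, and they match
by \eqref{eq:P}. In the odd case, the first matrix matches nothing. The
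transfer factor is $1$ because the $x_0A^i$ form the standard basis.

\begin{proposition}\label{prop:FL}
We have $\Orb'_v(p,y)=N'(y)$ and $\Orb_v(B,z)=N(B,z)$. The integrand of
$\Orb_v(B,z)$ is nonnegative.
\end{proposition}

\begin{proof}
If $D$ is an integral matrix with characteristic polynomial $p$, then
$q(D)\in G(\cO_v)$. Indeed $q(D)$ and $\bar q(D)$ are integral, and their
product $D$ has unit determinant.

Suppose that $k=g^{-1}q(A)\bar g\in G(\cO_v)$. Then $g^{-1}Ag=k\bar k$ is
integral, and
\[
 g^{-1}\bar g=q(k\bar k)^{-1}k\in G(\cO_v).
\]
So the lattice $\cO_{E_v,n}g^{-1}$ is Galois stable. As $E_v/F_v$ is
unramified, this means that $g\in\GL_n(F_v)G(\cO_v)$. The integrand of
$\Orb'_v$ is right $G(\cO_v)$-invariant, so we may integrate over $\GL_n(F_v)$.
There the condition $k\in G(\cO_v)$ is equivalent to the integrality of
$g^{-1}Ag$. Since $\Phi_v^\dagger(x,y)=\one[x,y]$, the first formula follows
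from \eqref{eq:equiv}.

Similarly, suppose that $k=h_1^{-1}q(B)h_2\in G(\cO_v)$. Then
$h_2^{-1}Bh_2=k^*k$ is integral, and
\[
 h_2^{-1}h_1=q(k^*k)k^{-1}\in H(\cO_v).
\]
Conversely, these two conditions imply $k\in G(\cO_v)$. When they hold, the
matrix coefficient in $\Orb_v$ equals
$\langle\rho(zh_2)\phi^0,\phi^0\rangle=\one[zh_2]$. This proves the remaining
assertions.
\end{proof}

\section{Comparison of relative trace formulas}\label{sec:comparison}

\subsection{Choice of representatives}

\begin{proposition}\label{prop:rep}
Every $p\in\sE$ has a representative.
\end{proposition}

\begin{proof}
Let $F'=F[X]/(p)$ and $E'=E[X]/(p)$, and let $\delta$ be the class of $X$. For
inert $v$ put $R_v=\cO_{E_v}[\delta]$. For almost all such $v$ this is the
maximal order of $E'_v=E'\otimes_FF_v$. We need $\gamma=q(\delta)\in E'$ with
$\gamma\bar\gamma=\delta$, lying in every $R_v$, whose first component at $v_2$
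is small.

There are local solutions $\gamma_v$. At a split place take
$\gamma_v=(t,\delta/t)$ with $t\in F_v^\times$, choosing $t$ small if $v=v_2$.
At an inert place $\delta$ is a unit of $\cO_v[\delta]$. The equation
$a^2-j^2b^2=\delta$ is solvable in each residue field of this ring, since these
are finite of odd characteristic. Hensel's lemma then gives
$\gamma_v=a+jb\in R_v^\times$.

By Hasse's norm theorem, $\delta=\gamma_0\bar\gamma_0$ for some
$\gamma_0\in E'$. At almost all inert places we may take $\gamma_v=\gamma_0$.
Let $\Sigma$ consist of $v_2$ and the inert places. By Hilbert 90 we can write
$\gamma_v=\gamma_0a_v/\bar a_v$ for $v\in\Sigma$, with $a_v=1$ for almost all
$v$.

We claim that $E'^\times$ is dense in the restricted product
$\prod'_{v\in\Sigma}E_v'^\times$. A unitary character of this product which is
trivial on $E'^\times$ is a Hecke character $\xi$ of $E'$, trivial at all
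places not above $\Sigma$. The primes of $E'$ above inert places have degree at
least two over $\mathbb Q$, so their Euler products converge absolutely near
$s=1$. Therefore $L(s,\xi)$ has a pole at $s=1$, as $\zeta_{E'}(s)$ does. This
forces $\xi=1$ and proves the claim.

Now choose $a\in E'^\times$ which lies in $a_vR_v^\times$ for all inert $v$ and
is close to $a_{v_2}$. Then $\gamma=\gamma_0a/\bar a$ has the required
properties.
\end{proof}

\subsection{Geometric identity}

\begin{proposition}\label{prop:geo}
For every good triple, $J(f,\phi_1,\phi_2)=I(f',\Phi)$.
\end{proposition}

\begin{proof}
If $(B,z)$ matches $y$, then $\Orb_v(B,z)=\Orb'_v(p,y)$ for all $v$, by
Propositions \ref{prop:split} and \ref{prop:FL} and Theorem \ref{thm:JR}. The
same results show that the integral of the absolute value of the unitary
integrand is at most the corresponding integral for $\Orb'_v$. So the proviso
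of Proposition \ref{prop:geoU} follows from Proposition \ref{prop:geoGL} and
Lemma \ref{lem:match}. If $y$ matches nothing, then some inert factor
$\Orb'_v(p,y)$ is zero, by Lemma \ref{lem:match} and Theorem \ref{thm:JR}.
Hence the two expansions agree term by term.
\end{proof}

\subsection{Relative trace identity}
We recall what we need from Rankin--Selberg theory.

\begin{theorem}[\cite{JS,JPSS,Jac}]\label{thm:RS}
For $\varphi,\varphi'\in\pi$ and any $\Phi\in\cS(\A_{E,n})$, the integral
\[
 \int_{[G]}\varphi(g)\ol{\varphi'(\bar g)}\,\mu^{-1}(\det g)|\det g|_E^{s}
 \sum_{z\in E_n\smallsetminus\{0\}}\ol{\Phi(zg)}\,dg
\]
converges for large $\operatorname{Re}s$, continues meromorphically, and is
regular at $s=\frac12$. On factorizable data its value there is
\[
 \lambda(\varphi,\varphi',\Phi)=
 L(\tfrac12,\pi\times{}^\sigma\pi^\vee\otimes\mu^{-1})
 \prod_v\lambda_v^\natural(\varphi_v,\varphi'_v,\Phi_v).
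\]
The normalized local forms $\lambda_v^\natural$ are nonzero, and
$\lambda_\infty^\natural$ is continuous. At a finite place where $E$, $\pi$,
$\mu$ and $\psi$ are unramified, $\lambda_v^\natural$ is nonzero on spherical
data, and almost all factors equal $1$.
\end{theorem}

For a good triple, define
\[
 J_\pi=\sum_\varphi\cP(\pi(f)\varphi,\phi_1)\ol{\cP(\varphi,\phi_2)},\qquad
 I_\pi=\sum_\varphi\lambda(\pi(f')\varphi,\varphi,\Phi).
\]
Here $\varphi$ runs over an orthonormal basis of $\pi$ adapted to the types of
a maximal compact subgroup of $G(\A)$, so both sums are finite. These
definitions make sense for every cuspidal representation trivial on $Z$.

\begin{proposition}\label{prop:identity}
For every good triple, $J_\pi=I_\pi$.
\end{proposition}

\begin{proof}
We use the standard separation argument, as in \cite{Zha,Wan}. By (b), right
convolution by $f$ maps $L^2([G]/Z)$ into the cuspidal subspace. So
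$K_f=\sum_\pi K_{f,\pi}$, where $\pi$ now runs over all cuspidal
representations trivial on $Z$ and
$K_{f,\pi}(x,y)=\sum_\varphi(\pi(f)\varphi)(x)\ol{\varphi(y)}$.

The sum $\sum_\pi|K_{f,\pi}(x,y)|$ is rapidly decreasing in both variables. To
see this, write $f$ as a finite sum of convolutions (Dixmier--Malliavin). Then
apply the Cauchy--Schwarz inequality and the fact that, for a test function
$f_1$, the functional $\varphi\mapsto\int f_1(g)\varphi(xg)\,dg$ on the
cuspidal subspace has norm rapidly decreasing in $x$ \cite{God}. The same
applies to $f'$, whose component at $v_1$ is also a cusp form.

The theta series on $[H]$ have moderate growth. By (c) we have
$\Phi(0)=0=\int\Phi$. So Poisson summation shows that $\Theta'(ag,\Phi)$ decays
rapidly as $a\in Z$ tends to $0$ or $\infty$, and that
$\int_Z|\Theta'(ag,\Phi)|\,da$ has moderate growth in $g$. In particular the
integral in Theorem \ref{thm:RS} converges for all $s$. We may therefore
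integrate term by term, and Proposition \ref{prop:geo} gives an absolutely
convergent identity $\sum_\pi(J_\pi-I_\pi)=0$.

Let $S$ be the set of finite split places $v\ne v_1,v_2$ at which
$f_v=\one_{G(\cO_v)}$. Only representations unramified at $S$ contribute.
Replace finitely many of the $f_v$ with $v\in S$ by spherical functions
$\alpha_v$. The triple remains good. Also $\alpha'_v=\alpha_v$, because
spherical functions on $\GL_n(F_v)$ are invariant under transposition. Hence
\[
 \sum_\pi\widehat\alpha(\pi_S)(J_\pi-I_\pi)=0
\]
for all $\alpha$ in the spherical Hecke algebra at $S$, where
$\widehat\alpha(\pi_S)$ is the Hecke eigenvalue. By the Stone--Weierstrass
theorem, the functions $\widehat\alpha$ are dense in the continuous functions
on the compact space of unitary Satake parameters at $S$. Finally, a cuspidal
representation of $\GL_n(\A_E)$ is determined by its components at almost all
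places of degree one over $F$ \cite[Corollary B]{Ram}. So the points $\pi_S$
are distinct, and each coefficient $J_\pi-I_\pi$ is zero.
\end{proof}

\section{Local distributions}

\subsection{Nonvanishing at inert places}
Let $v$ be inert, with uniformizer $\varpi$. We use the theorem of Moen and
Rogawski (\cite{Moe,Rog}, see \cite[Theorem 3.1]{GGP23}): a character of
$\U(1)$ occurs in the Weil representation of exactly one of the two
skew-Hermitian lines over $E_v$, and it occurs once. Consider the line spanned
by a vector $m\in E_{v,n}$ with $mm^*\ne0$. If $\operatorname{ord}_v(mm^*)$ is
even, its Weil representation has a spherical vector. Hence the space of
$\U(1)$-invariants has dimension one in the even case and is zero in the odd
case.

\begin{proposition}\label{prop:test}
Let $e^0$ be the spherical vector of $\pi_v$. If $\ell(e,\phi)$ is a nonzero
$H(F_v)$-invariant form on $\pi_v\otimes\ol{\omega_v}$, then
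$\ell(e^0,\phi^0)\neq0$.
\end{proposition}

\begin{proof}
For $\nu\in\mathbb Z^n$ let $M_\nu=\bigoplus_i\varpi^{\nu_i}\cO_{E_v}$, a
lattice in $E_{v,n}$. For a lattice $M=M_0g^{-1}$ put $e_M=\pi_v(g)e^0$. These
vectors span $\pi_v$. We first show:
\begin{equation}\label{eq:support}
 \ell(e_M,\cdot)\ne0\ \Longrightarrow\
 M=M_\nu h\text{ for some $h\in H(F_v)$ and $\nu$ with }
 \ell(e_{M_\nu},\phi^0)\ne0 .
\end{equation}
Since $v$ is odd and unramified, $M$ has an orthogonal basis $m_1,\dots,m_n$.
The corresponding compact torus $T=\U(1)^n\subset H(F_v)$ fixes $e_M$, so
$\ell(e_M,\cdot)$ is determined by its restriction to $\omega_v^T$. As a
representation of $T$, $\omega_v$ is the tensor product of the Weil
representations of the lines $E_vm_i$. If $\ell(e_M,\cdot)\ne0$, then all
$m_im_i^*$ have even valuation and $\dim\omega_v^T=1$. Units of $F_v$ are
norms, so $M=M_\nu h$ for some $\nu$ and $h\in H(F_v)$. For $M_\nu$ and its
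diagonal torus we have $\omega_v^T=\mathbb C\phi^0$. This proves
\eqref{eq:support}.

Let $d(M,M')$ be the Euclidean norm of the vector of exponents of the
elementary divisors of $M'$ relative to $M$. This is the distance in the
extended Bruhat--Tits building of $\GL_n(E_v)$. So it satisfies the triangle
inequality, and midpoints are unique \cite[\S3.2]{BT}. It is preserved by the
duality $M\mapsto M^\vee$ defined by the form $zz'^*$, and
$M_\nu^\vee=M_{-\nu}$.

By \eqref{eq:support}, we can choose $\nu$ with
$c=\ell(e_{M_\nu},\phi^0)\neq0$ and with $|\nu|$ minimal. Let $M$ lie in the
$G(\cO_v)$-orbit of $M_\nu$, and suppose that $\ell(e_M,\phi^0)\ne0$. Write
$M=M_{\nu'}h$ as in \eqref{eq:support}. Then
\[
 2|\nu'|=d(M,M^\vee)\le d(M,M_0)+d(M_0,M^\vee)=2|\nu| ,
\]
and equality holds by minimality. So $M_0$ and $M_0h$ are both midpoints
between $M$ and $M^\vee$. Hence $h\in H(\cO_v)$, and $\nu'$ is a permutation of
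$\nu$. Permutation matrices lie in $H(\cO_v)$, so $M$ is in the
$H(\cO_v)$-orbit of $M_\nu$. Therefore $\ell(e_M,\phi^0)=c$.

Summing over the $G(\cO_v)$-orbit of $M_\nu$, we find that
$\ell(\sum_Me_M,\phi^0)$ is a positive multiple of $c$. The vector $\sum_Me_M$
is fixed by $G(\cO_v)$, so it is a multiple of $e^0$. The proposition follows.
\end{proof}

\subsection{Nonvanishing on the elliptic set}
Let $k=F_{v_2}$, and let $\omega$ be the representation \eqref{eq:weil} of
$\GL_n(k)$. Let $\tau_1,\tau_2$ be irreducible unitary supercuspidal
representations of $\GL_n(k)$, with central characters $\xi_1,\xi_2$. We use
three known facts.
\begin{enumerate}
\item[(i)] The space of invariant forms on
$\tau_1\otimes\ol{\tau_2}\otimes\ol\omega$ has dimension at most one
\cite[Theorem B]{Sun}.
\item[(ii)] $\tau_1$ is projective among smooth representations with central
character $\xi_1$ (see \cite{AR}).
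\item[(iii)] The character of $\tau_1$ is not identically zero on the elliptic
set, by the orthogonality relations (\cite{HC}, see also \cite[\S6]{Art}).
\end{enumerate}

\begin{proposition}\label{prop:elliptic}
Let $\ell(e_1,e_2,\phi)$ be a nonzero invariant form on
$\tau_1\otimes\ol{\tau_2}\otimes\ol\omega$. There exist a function
$f_1\in C_c^\infty(\GL_n(k))$ supported on elliptic elements, a principal
congruence subgroup $\Gamma$ under which $f_1$ is bi-invariant, and
$\phi\in\cS(k_n)$ with $\phi(0)=0=\int\phi$, such that
\[
 D(\phi)=\sum_{e_1,e_2}\ell(\tau_1(f_1)e_1,e_2,\phi)\,
 \ol{\ell(e_1,e_2,\phi)}\ne0 .
\]
Here $e_1$ and $e_2$ run over orthonormal bases of $\tau_1^\Gamma$ and
$\tau_2^\Gamma$.
\end{proposition}

\begin{proof}
The form $\ell$ factors through the largest quotient $\omega_\xi$ of $\omega$
on which the center acts by the unitary character $\xi=\xi_1/\xi_2$. The
functionals $\phi\mapsto\phi(0)$ and $\phi\mapsto\int\phi$ transform under the
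center by non-unitary characters. This has two consequences. First,
$\omega_\xi$ is also the corresponding quotient of
$\cS(k_n\smallsetminus\{0\})$. So it is the space of smooth functions on
$k_n\smallsetminus\{0\}$ on which the center acts by $\xi$ under
\eqref{eq:weil}. Integration over projective space gives it an invariant inner
product. Second, every element of $\omega_\xi$ lifts to a function with
$\phi(0)=0=\int\phi$. Indeed, let $c_1,c_2$ be the eigenvalues of a central
uniformizer $\varpi$ on the two functionals. The image of
$(\omega(\varpi)-c_1)(\omega(\varpi)-c_2)$ is killed by both functionals, and
this operator acts on $\omega_\xi$ by a nonzero scalar.

Put $\Pi=\tau_2\otimes\omega_\xi$, the algebraic tensor product. By
admissibility of $\tau_1$, the form $\ell$ defines a nonzero equivariant map
$\Pi\to\tau_1$. By (ii) this map has a section $\iota\colon\tau_1\to\Pi$. By
(i) we may rescale $\iota$ so that
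\[
 \ell(e_1,e_2,\phi)=\langle\iota e_1,e_2\otimes\phi\rangle .
\]
By Schur's lemma, $\langle\iota e,\iota e'\rangle=c\langle e,e'\rangle$ for
some $c>0$.

By (iii), choose $f_1$ with elliptic support and
$\operatorname{tr}\tau_1(f_1)\ne0$. The image of $\tau_1(f_1)$ is finite
dimensional. So $\iota$ maps it into $\tau_2^\Gamma\otimes W$, for any small
enough $\Gamma$ and some finite dimensional $W\subset\omega_\xi$. We take
$\Gamma$ so small that $f_1$ is bi-invariant. Summing over an orthonormal basis
of $W$, Parseval's identity gives
\[
 \sum_\phi D(\phi)=\sum_{e_1}\langle\iota\tau_1(f_1)e_1,\iota e_1\rangle
 =c\operatorname{tr}\tau_1(f_1)\ne0 .
\]
So some $D(\phi)$ is nonzero, and we lift this $\phi$ as above.
\end{proof}

\section{Proof of main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $J_\pi\ne0$ for some good triple, then $\cP\ne0$. If $I_\pi\neq0$ for some
good triple, then the $L$-value is nonzero, by Theorem \ref{thm:RS}. In view of
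Proposition \ref{prop:identity}, it remains to prove the converses of these two
statements. We treat them together.
\begin{itemize}
\item \emph{Case $J$.} Assume that $\cP\neq0$. Put $f^\sharp=f$ and
$\Lambda(\varphi,\varphi',\phi_1,\phi_2)
=\cP(\varphi,\phi_1)\ol{\cP(\varphi',\phi_2)}$.
\item \emph{Case $I$.} Assume that the $L$-value is nonzero. Put $f^\sharp=f'$
and $\Lambda(\varphi,\varphi',\phi_1,\phi_2)=\lambda(\varphi,\varphi',\Phi)$,
with $\Phi$ attached to $\phi_1,\phi_2$ by transfer.
\end{itemize}
We have to find a good triple for which
\begin{equation}\label{eq:goal}
 \sum_\varphi\Lambda(\pi(f^\sharp)\varphi,\varphi,\phi_1,\phi_2)\ne0 .
\end{equation}

The form $\Lambda$ is nonzero on some factorizable data
$(\varphi,\varphi',\phi_1,\phi_2)$ which are spherical at all inert places,
with $\varphi,\varphi'$ finite under $K_\infty$. In Case $J$, start from
$K_\infty$-finite factorizable data on which $\cP$ is nonzero, and apply
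Proposition \ref{prop:test} in turn at the finitely many inert places where the
data are not spherical. In Case $I$, use Theorem \ref{thm:RS} and the density
of $\cS(F_{\infty,n})\otimes\cS(F_{\infty,n})$ in $\cS(E_{\infty,n})$.

For $v\ne v_2$, keep $\phi_{1,v},\phi_{2,v}$ and choose $f_v^\sharp$ so that
$\pi_v(f_v^\sharp)$ is the rank one operator
$e\mapsto\langle e,\varphi'_v\rangle\varphi_v$. This is possible because
$\pi_v$ is irreducible and admissible. At the inert places, and at almost all
others, $\varphi_v=\varphi_v'$ is the spherical unit vector and we take
$f_v^\sharp=\one_{G(\cO_v)}$. At $v_1$ we can take a cusp form. Indeed, the
cusp forms are a two-sided ideal of the Hecke algebra. This ideal acts
nontrivially on $\pi_{v_1}$, since it contains the matrix coefficients of
$\pi_{v_1}^\vee$ truncated to $\det g\in\cO_{E_{v_1}}^\times$. So its image
contains all smooth operators of finite rank.

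Now let $v=v_2$. The sum \eqref{eq:goal} has become
\begin{equation}\label{eq:local}
 \sum_e\Lambda_v(\pi_v(f_v^\sharp)e,e,\phi_{1,v},\phi_{2,v}),
\end{equation}
where $e$ runs over an orthonormal basis of $\pi_v$, and $\Lambda_v\neq0$ is
obtained from $\Lambda$ by fixing the data away from $v$.

In Case $J$, write $\pi_v=\tau_1\boxtimes\tau$ and define $\tau_2$ by
$\ol{\tau_2}(g)=\tau(\tp g^{-1})$. Then $H(F_v)$ acts on $\pi_v$ through
$\tau_1\otimes\ol{\tau_2}$. By (i), $\Lambda_v$ is a nonzero multiple of
\[
 (e_1\otimes\bar e_2,\ e_1'\otimes\bar e_2',\ \phi_1,\phi_2)\mapsto
 \ell(e_1,e_2,\phi_1)\ol{\ell(e_1',e_2',\phi_2)}
\]
for a form $\ell$ as in Proposition \ref{prop:elliptic}.

In Case $I$, write $\pi_v=\tau_1\boxtimes\tau_2$. The form $\lambda$ is
invariant under the action of $g\in G(\A)$ by $(\pi(g),\pi(\bar g),R(g))$. For
$g=(g_1,g_2)\in G(F_v)$, this means that $g_1$ acts on $e_1,e_2',\phi_1$ and
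$g_2$ acts on $e_1',e_2,\phi_2$. By (i), $\Lambda_v$ is a nonzero multiple of
\[
 (e_1\otimes e_2,\ e_1'\otimes e_2',\ \phi_1,\phi_2)\mapsto
 \ell(e_1,e_2',\phi_1)\ol{\ell(e_1',e_2,\phi_2)},
\]
again for a form $\ell$ as in Proposition \ref{prop:elliptic}.

In both cases take $f_1,\Gamma,\phi$ from that proposition, and put
\[
 f_v=f_1\otimes\operatorname{vol}(\Gamma)^{-1}\one_\Gamma,\qquad
 \phi_{1,v}=\phi_{2,v}=\phi .
\]
Since $\Gamma$ is stable under transposition, we have $f_v'=f_v$. Condition (c)
holds because $(\supp f_1)\Gamma=\supp f_1$. So the triple is good, and
\eqref{eq:local} is a nonzero multiple of $D(\phi)$. This proves
\eqref{eq:goal}, and with it the theorem.
\end{proof}

\end{document}
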